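# Random walks at random times: functional limit theorems and sharp conditions for alternating random reward schema

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung and Markowsky [*Ann. Probab.* **41** (2013) 2682–2708] studied the finite-dimensional scaling limits of a random walk at random time and of two associated reward schema. We prove functional limit theorems for all three models and for every stability index $\alpha\in(0,2]$. When $\alpha<2$, two of the limits need not be càdlàg, and we show that the graphs converge in the Hausdorff metric. The single scenery scheme converges to a continuous limit even though its summands oscillate.

For each scheme we find necessary and sufficient conditions for convergence, both finite-dimensional and functional, whatever the growth rate of the number of walkers. As a consequence, we characterize the indicator fractional stable motions that have bounded paths.

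## 1. Introduction

Let $X$ be a two-sided symmetric $\alpha$-stable (S$\alpha$S) Lévy motion, and let $Y$ be an independent self-similar process with stationary increments (sssi). If both are Brownian, $X(Y_t)$ is the iterated Brownian motion of Burdzy [4]. Its discrete counterpart is the *random walk at random time* $S(W(n))$ of Jung and Markowsky [10]. Here a walker $W$ collects a reward from each edge of $\mathbb Z$ that it crosses, and returns the reward when it crosses back.

Reward schema add up the gains of many walkers. For the random walks in random scenery of Kesten and Spitzer [11], convergence of such sums in the space of continuous functions was proved in [5, 6, 7]. Dombry and Guillotin-Plantard [8] treated many walkers in one scenery.

For alternating rewards, Theorem 2.3 of [10] makes three assertions about finite-dimensional distributions (f.d.d.). One walker gives $X(Y_t)$. Many walkers in independent sceneries give an indicator fractional stable motion [9], under a uniform integrability hypothesis. Many walkers in one scenery give a third process, if $\alpha>1$. The only functional statement in that theorem concerns one walker with $\alpha=2$, and we know of no functional limit theorem for either scheme.

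One obstacle, pointed out in [10], is that $X(Y_t)$ is not càdlàg when $\alpha<2$ and $Y$ is Brownian. In the related model of Lévy flights on a Lévy medium, Stivanello et al. [16] prove $J_2$ convergence for a ballistic walker, but only f.d.d. convergence when the limit is not càdlàg. A second obstacle is the roughness of the limits. For $\alpha=2$, second moments of the increments are too large for Kolmogorov's criterion, and higher moments need not exist.

In this work we prove functional versions of all three assertions for every $\alpha\in(0,2]$, and we identify the exact hypotheses. The single scenery theorem extends to $\alpha\le1$. It also needs a tail condition which is missing from [10], even for $\alpha>1$ (Example 4.3).

We measure convergence by the Hausdorff distance between closed graphs. This extends Skorohod's $J_2$ topology beyond càdlàg functions, in the same spirit as the graph spaces of Whitt [17] and the hypi-convergence of Bücher, Segers and Volgushev [3]. Our maximal inequality is a form of Ossiander's chaining with adaptive truncation [14], with weak $L^2$ brackets as in [1].

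Section 2 describes the models and states the main theorem, which is proved in Section 3. Section 4 contains applications, and examples that separate the conditions.

## 2. Discrete and continuous models

### 2.1. Walks, schema and their limits

Fix $\alpha\in(0,2]$. The edges of $\mathbb Z$ carry i.i.d. symmetric rewards $\eta(e)$. We assume that the sum of $n$ rewards, divided by $n^{1/\alpha}$, converges to the law with characteristic function $e^{-|\theta|^\alpha}$. Equivalently, $1-\mathbf E e^{i\theta\eta}\sim|\theta|^\alpha$ as $\theta\to0$. It is standard that then
$$\mathbf P(|\eta|>x)\le Cx^{-\alpha},\qquad \mathbf E[\eta^2;|\eta|\le x]\le Cx^{2-\alpha}\qquad(x>0).\tag{2.1}$$
If $\alpha<2$, then $x^\alpha\mathbf P(|\eta|>x)$ has a positive limit. If $\alpha=2$, then $\mathbf E\eta^2=2$.

Put $[0,y]=[y,0]$ for $y<0$, and let $S(y)$ be the sum of the rewards on the edges contained in $[0,y]$. By symmetry, $S$ restricted to $\mathbb Z$ is a two-sided random walk.

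The walker $W$ is integer-valued, starts at $0$, has stationary increments and is independent of the rewards. We assume throughout that
$$Y_n(t):=n^{-h}W(\lfloor nt\rfloor)\Rightarrow Y_t\quad\text{in }(\mathcal D[0,\infty),J_1),\tag{SLP}$$
where $Y$ is a nondegenerate $h$-sssi process and $h>0$. This is the hypothesis of [10] without its moment condition. Being continuous in probability, $Y$ has no fixed discontinuities.

Let $X_n(y)=n^{-h/\alpha}S(n^hy)$, and let superscripts denote independent copies. For integers $c_n\to\infty$, define
$$A_n(t)=X_n(Y_n(t)),\qquad G_n(t)=c_n^{-1/\alpha}\sum_{i=1}^{c_n}X_n^{(i)}(Y_n^{(i)}(t)),\qquad L_n(t)=c_n^{-1}\sum_{i=1}^{c_n}X_n(Y_n^{(i)}(t)).$$
These are the rescaled walk at random time, the *independent scenery* scheme and the *single scenery* scheme. We take $t\in[0,1]$; other compact intervals follow by scaling.

Let $(\Omega',\mathbf P')$ carry $Y$. Let $M_0$ and $M_1$ be S$\alpha$S random measures, independent of $Y$, with control measures $dx$ and $\mathbf P'\times dx$. With $F(t,x)=\mathbf P'(x\in[0,Y_t])$, the limits are
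$$\Delta(t)=\int1_{[0,Y_t]}\,dM_0,\qquad \Gamma(t)=\int 1_{[0,Y_t(\omega')]}(x)\,M_1(d\omega',dx),\qquad\Lambda(t)=\int F(t,x)\,M_0(dx).$$
Thus $\Delta=X\circ Y$, and $\Gamma$ is the indicator fractional stable motion. The process $\Gamma$ is defined if and only if $\mathbf E|Y_1|<\infty$, and $\Lambda$ if and only if $F(1,\cdot)\in L^\alpha$. A statement of convergence includes the statement that the limit is defined.

### 2.2. Convergence of graphs

Let $Q=\mathbb Q\cap[0,1]$. For $f$ bounded on $Q$, let $\operatorname{gr}f$ be the closure of $\{(t,f(t)):t\in Q\}$. We equip the compact subsets of $\mathbb R^2$ with the Hausdorff metric of the maximum norm.

**Definition 2.1.** We say that $Z_n\to Z$ *in the graph sense* if $Z$ is a.s. bounded on $Q$ and, for all $t_1,\dots,t_k\in[0,1]$,
$$(\operatorname{gr}Z_n,Z_n(t_1),\dots,Z_n(t_k))\Rightarrow(\operatorname{gr}Z,Z(t_1),\dots,Z(t_k)).$$
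We say that $Z_n\to Z$ *in $\mathcal C$* if $Z$ has a continuous version and $Z_n\Rightarrow Z$ in $\mathcal D[0,1]$.

Graph convergence gives, for example, the joint convergence of the supremum, the infimum and the endpoint. For continuous limits the two notions agree (Lemma 3.1).

### 2.3. Scaling limits

Write $W^*(k)=\max_{j\le k}|W(j)|$ and $Y_n^*=n^{-h}W^*(n)$. Below, "$x,n\to\infty$" means that both variables tend to infinity in an arbitrary manner. For $p>0$, consider the following conditions.

- **(F$_p$)** $\displaystyle u_p(K):=\sup_n\int_K^\infty\mathbf P(|Y_n(1)|>x)^p\,dx\to0$ as $K\to\infty$.
- **(T$_p$)** $x\,\mathbf P(Y_n^*>x)^p\to0$ as $x,n\to\infty$.
- **(UI)** The sequence $(Y_n^*)$ is uniformly integrable.
- **(R)** $\psi_n(x):=\mathbf E(Y_n^*\wedge x)\cdot xn^h\,\mathbf P(\eta^2>xn^h)\to0$ as $x,n\to\infty$.

Condition (F$_1$) is uniform integrability of $(Y_n(1))$.

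**Theorem 2.2.** *Assume* (SLP), *and let $\alpha\in(0,2]$.*

**(a)** *$A_n\to\Delta$ in the graph sense.*

**(b)** *$G_n\to\Gamma$ in f.d.d. for every $c_n\to\infty$ if and only if* (F$_1$) *holds. The convergence holds in the graph sense for every $c_n\to\infty$ if and only if*

- (UI) *holds, in the case $\alpha<2$;*
- (F$_1$), (T$_1$) *and* (R) *hold, in the case $\alpha=2$.*

*In the second case $\Gamma$ is a fractional Brownian motion of index $h/2$, and the convergence holds in $\mathcal C$.*

**(c)** *$L_n\to\Lambda$ in f.d.d. for every $c_n\to\infty$ if and only if* (F$_\alpha$) *holds. The convergence holds in $\mathcal C$ for every $c_n\to\infty$ if and only if*

- (F$_\alpha$) *and* (T$_\alpha$) *hold, and*
- *either $\alpha=2$ or $Y_1$ has no atom outside the origin.*

*The last requirement is automatic when $h\ne1$.*

**Remarks.** (1) For $\alpha=2$, (UI) implies (F$_1$), (T$_1$) and (R). Under (T$_1$) we have $\mathbf E(Y_n^*\wedge x)=O(\log x)$, so (R) is then also automatic if $\mathbf E\eta^2\log(1+|\eta|)<\infty$.

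(2) As in [10], the theorem concerns all sequences $c_n\to\infty$. A particular sequence may need less, and we do not characterize convergence along a single sequence.

(3) The f.d.d. part of (a), its case $\alpha=2$, and the sufficiency of (F$_1$) for f.d.d. convergence in (b) are due to [10].

## 3. Proof of Theorem 2.2

Constants $C$ depend only on the laws of $\eta$ and $W$, unless indicated. We write $\|f\|$ for the supremum norm, $\operatorname{osc}_If$ for the oscillation on $I$, and $w(f,\delta)=\sup_{|s-t|<\delta}|f(s)-f(t)|$. All discrete processes are step functions determined by their values on $T_n=\{0,1/n,\dots,1\}$.

We use two classical inequalities. By Doob's inequality, the partial sums of $k$ independent centered variables of variance $v$ have an oscillation with second moment at most $16kv$. By Lévy's inequality [12, Proposition 2.3], independent symmetric random vectors satisfy $\mathbf P(\max_j\|\zeta_j\|>b)\le2\mathbf P(\|\sum_j\zeta_j\|>b)$.

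### Three lemmas

Let $Q_m=\{k/m!:0\le k\le m!\}$ and
$$d_m(f)=\sup_{t\in Q}\min_{s\in Q_m}\max\{|t-s|,|f(t)-f(s)|\}.$$
This is the Hausdorff distance between $\operatorname{gr}f$ and the part of the graph above $Q_m$. Note that $|d_m(f)-d_m(g)|\le2\|f-g\|$.

**Lemma 3.1.** *Suppose $Z_n\to Z$ in f.d.d. Then $Z_n\to Z$ in the graph sense if and only if*
$$\lim_{m\to\infty}\limsup_{n\to\infty}\mathbf P(d_m(Z_n)>\varepsilon)=0\quad\text{for all }\varepsilon>0.\tag{3.1}$$
*If $Z$ has a continuous version, this is equivalent to convergence in $\mathcal C$.*

*Proof.* Graph convergence gives $d_m(Z_n)\Rightarrow d_m(Z)$, and $d_m(Z)\to0$ a.s. by compactness of the graph. Conversely, $d_m$ is an increasing limit of continuous functions of finitely many coordinates. Hence $\mathbf P(d_m(Z)>\varepsilon)\le\liminf_n\mathbf P(d_m(Z_n)>\varepsilon)$. So (3.1) implies that $Z$ is bounded on $Q$, and the approximation theorem [2, Theorem 3.2] gives graph convergence.

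Given f.d.d. convergence, convergence in $\mathcal C$ is equivalent to $\lim_{\delta\to0}\limsup_n\mathbf P(w(Z_n,\delta)>\varepsilon)=0$ for all $\varepsilon$. This clearly implies (3.1). For the converse, if $d_m(f)\le\delta$, then
$$w(f,\delta)\le2\delta+\max\{|f(s)-f(t)|:s,t\in Q_m,\ |s-t|\le3\delta\},$$
and the maximum is controlled by f.d.d. convergence and the continuity of $Z$. ∎

**Lemma 3.2.** *Suppose that $Z_n=Z_n'+Z_n''\to Z$ in the graph sense, that $Z_n'-Z_n''$ has the law of $Z_n$, and that $Z_n''(t)\to0$ in probability for each $t$. Then for every $b>0$,*
$$\lim_{m\to\infty}\limsup_{n\to\infty}\mathbf P\Big(\|Z_n''\|>b+2,\ \max_{Q_m}|Z_n'|\le b\Big)=0.$$
*If $Z$ is continuous, then $\|Z_n''\|\to0$ in probability.*

*Proof.* Let $Z_n^\pm=Z_n'\pm Z_n''$, so that $2Z_n''=Z_n^+-Z_n^-$. The first claim follows from (3.1) and
$$\|Z_n^\pm\|\le\max_{Q_m}|Z_n'|+\max_{Q_m}|Z_n''|+d_m(Z_n^\pm).$$
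If $Z$ is continuous, then $Z_n^+$ and $Z_n^-$ are asymptotically equicontinuous. Hence so is $Z_n''$, and the second claim follows. ∎

A *cell of level $l$* is a nonempty intersection of $T_n$ with an interval $[k2^{-l},(k+1)2^{-l})$, the last interval being closed. Cells with $2^l>n$ are singletons. Put $s_I=\min I$, and let $\pi_lt=s_I$ for the level $l$ cell $I$ containing $t$.

**Lemma 3.3.** *Let $Z$ be the sum of finitely many independent symmetric processes $Z_i$ on $T_n$. Let $a_l=\theta2^{-\gamma l}$ with $\theta,\gamma>0$. Suppose that for every cell $I$ of level $l$ and all $s,t\in I$,*
$$\sum_i\mathbf E(Z_i(t)-Z_i(s))^2\le a_l^2,\qquad\sum_i\mathbf P(\operatorname{osc}_IZ_i>a_l)\le1.\tag{3.2}$$
*Then, for every $k\ge0$,*
$$\mathbf P\Big(\max_t|Z(t)-Z(\pi_kt)|>\varepsilon\Big)\le\sum_i\mathbf P\Big(\max_{I\text{ of level }k}\operatorname{osc}_IZ_i>a_k\Big)+\frac{C_\gamma(k+1)a_k}{\varepsilon}.\tag{3.3}$$
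*In particular, suppose $Z_i(0)=0$ and $\sum_i\mathbf E(\operatorname{osc}_IZ_i)^2\le\delta2^{-2\gamma l}$ for all cells, with $\delta\le1$. Then*
$$\mathbf P(\|Z\|>\varepsilon)\le\delta^{1/2}+C_\gamma\delta^{1/4}/\varepsilon.\tag{3.4}$$

*Proof.* Replace $Z_i$ by zero on the $i$th event on the right of (3.3). This preserves independence, symmetry and (3.2). Given $i$ and $t$, let $\tau$ be the first level $l>k$ at which the cell containing $t$ has $\operatorname{osc}Z_i>a_l$, with $\tau=\infty$ if there is none. Then
$$Z_i(t)-Z_i(\pi_kt)=\sum_{l>k}\big(Z_i(\pi_lt)-Z_i(\pi_{l-1}t)\big)1_{\{\tau\ge l\}}+\sum_{l>k}\big(Z_i(t)-Z_i(\pi_lt)\big)1_{\{\tau=l\}}.$$
The $l$th term of each sum is at most $a_{l-1}$ in absolute value.

Add the $l$th terms of the first sum over $i$. The result $U_I$ depends on $t$ only through its level $l$ cell $I$. Its summands are independent and symmetric, with total variance at most $a_{l-1}^2$. Since $\cosh x\le1+x^2$ on $[-1,1]$, we get $\mathbf E\exp(\pm U_I/a_{l-1})\le e$.

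The $l$th terms of the second sum contribute at most $a_{l-1}N_I$, where $N_I=\#\{i:\operatorname{osc}_IZ_i>a_l\}$. By (3.2), $\mathbf E2^{N_I}\le e$.

There are at most $2^l$ cells, so Jensen's inequality gives $\mathbf E\max_I(|U_I|+a_{l-1}N_I)\le Cla_{l-1}$. Summing over $l>k$ proves (3.3). For (3.4), take $k=0$ and $\theta=\delta^{1/4}$. ∎

By stationarity, $\max_{t\in I}|Y_n(t)-Y_n(s_I)|$ is stochastically dominated by $n^{-h}W^*(\lfloor n2^{-l}\rfloor)$ for a cell $I$ of level $l$. Also, (T$_p$) implies
$$\mathbf P(W^*(k)>x)\le C(k^h/x)^{1/p}\qquad(k\ge0,\ x>0).\tag{3.5}$$
Indeed, (T$_p$) gives this when $k$ and $x/k^h$ are large. It is trivial for bounded $x/k^h$, and it follows for small $k$ by monotonicity of $W^*$.

### Convergence in f.d.d.

Consider a finite sum $\sum_ew_n(e)\eta(e)$, with weights that are independent of the rewards and bounded by constants tending to zero. Put $V_n=\sum_e|w_n(e)|^\alpha$. Since $\mathbf Ee^{i\theta\eta}=\exp(-|\theta|^\alpha(1+o(1)))$ as $\theta\to0$,
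$$\mathbf E\Big[\exp\Big(i\theta\sum_ew_n(e)\eta(e)\Big)\,\Big|\,w_n\Big]-\exp(-|\theta|^\alpha V_n)\to0\tag{3.6}$$
uniformly in the weights. By the continuity theorem for Laplace transforms, the sum converges to the S$\alpha$S law of scale $\sigma\ge0$ if and only if $V_n\to\sigma^\alpha$ in probability.

Fix $\theta_1,\dots,\theta_k$ and $t_1,\dots,t_k$, and put
$$\Psi(y)=\int\Big|\sum_j\theta_j1_{[0,y(t_j)]}(x)\Big|^\alpha dx,\qquad\hat F_n(t,x)=c_n^{-1}\#\{i:x\in[0,Y_n^{(i)}(t)]\}.$$
For the corresponding linear combinations of $A_n$, $G_n$ and $L_n$, the quantity $V_n$ equals, respectively,
$$\Psi(Y_n),\qquad c_n^{-1}\sum_i\Psi(Y_n^{(i)}),\qquad\int\Big|\sum_j\theta_j\hat F_n(t_j,x)\Big|^\alpha dx.$$
The function $\Psi$ is continuous in $(y(t_j))_j$ and at most a constant times $\max_j|y(t_j)|$. So $\Psi(Y_n)\Rightarrow\Psi(Y)$, which gives f.d.d. convergence in (a). Under (F$_1$), the weak law for uniformly integrable arrays gives it in (b).

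Now assume (F$_\alpha$). For almost every $x$, $\hat F_n(t,x)\to F(t,x)$ in probability, and $F(t,\cdot)\in L^\alpha$ by Fatou's lemma. It therefore suffices to prove
$$\lim_{K\to\infty}\limsup_{n\to\infty}\mathbf P\Big(\int_{|x|>K}\hat F_n(t,x)^\alpha dx>\varepsilon\Big)=0.\tag{3.7}$$
Let $p(x)=\mathbf P(|Y_n(t)|>x)$ and $c=c_n$. Then $\int_K^\infty p^\alpha\le u_\alpha(K)$, and so $xp(x)^\alpha\le2u_\alpha(x/2)\le C$ by monotonicity. For fixed $\delta>0$ we get $cp(\delta c^\alpha)\to0$. Hence, with probability tending to one, $\hat F_n(t,x)=0$ for all $|x|>\delta c^\alpha$. For almost every $x>0$,
$$\mathbf E\hat F_n(t,\pm x)^\alpha\le\big(p(x)^2+p(x)/c\big)^{\alpha/2}\le p(x)^\alpha+Cc^{-\alpha/2}x^{-1/2}.$$
The integral of the right side over $[K,\delta c^\alpha]$ is at most $u_\alpha(K)+C\sqrt\delta$. This proves (3.7).

For necessity, put $p=1$ in (b) and $p=\alpha$ in (c). Convergence at $t=1$ forces
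$$\int\hat F_n(1,x)^p\,dx\to\int F(1,x)^p\,dx<\infty$$
in probability. Let $F_n(x)=\mathbf P(x\in[0,Y_n(1)])$. By the strong law and Fatou's lemma, we may choose $c_n\ge n$ so large that the left side exceeds $\min(n,\int F_n^p)-1/n$ with probability at least $1/2$. Hence $\limsup_n\int F_n^p\le\int F(1,\cdot)^p$. Since $F_n\to F(1,\cdot)$ almost everywhere and boundedly,
$$\limsup_n\int_{|x|>K}F_n^p\le\int_{|x|>K}F(1,\cdot)^p.$$
Finally, $\int F_n^p$ is finite for large $n$. It is then finite for every $n$, because $W(n)$ has the law of $W(n+k)-W(k)$. This gives (F$_p$).

### Graph convergence in (a), and in (b) for $\alpha<2$

If $\alpha=2$, then $X_n$ has a continuous limit, and $A_n\Rightarrow\Delta$ in $J_1$ by continuity of composition, as in [10, Section 3]. This implies graph convergence, since $\operatorname{gr}$ is $J_1$-continuous and $\Delta$ has no fixed discontinuities.

Let $\alpha<2$. In case (a), put $Z_n=A_n$ and $c=1$. In case (b), assume (UI), and put $Z_n=G_n$ and $c=c_n$. Call a reward *large* if $|\eta|>a(cn^h)^{1/\alpha}$. Let $Z_n^{a,K}$ be the contribution of the large rewards on edges contained in $[-Kn^h,Kn^h]$.

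We first show that, for suitable $a$ and $K$,
$$\limsup_n\mathbf P(\|Z_n-Z_n^{a,K}\|>\varepsilon)\le\varepsilon.$$
By (2.1), a normalized reward with the large values deleted has variance at most $Ca^{2-\alpha}/(cn^h)$. In case (a), choose $K$ so that $\mathbf P(Y_n^*>K)$ is small, and then choose $a$ by Doob's inequality.

In case (b), (UI) gives $\mathbf EW^*(k)\le Ck^h$. Let $Z_i$ be the contribution of the small rewards to the $i$th summand of $G_n$. Doob's inequality, conditionally on the walker, gives
$$\sum_i\mathbf E(\operatorname{osc}_IZ_i)^2\le Ca^{2-\alpha}2^{-lh}$$
for cells of level $l$. By (3.4), the small rewards are uniformly negligible as $a\to0$. The expected number of large rewards that lie outside the window and are crossed by their walker is at most $Ca^{-\alpha}\mathbf E(Y_n^*-K+1)_+$. This is small for large $K$.

It remains to prove (3.1) for $Z_n^{a,K}$. The number of large rewards in the windows is binomial with bounded mean, so we may condition on its value $r\ge1$. List these rewards in random order. The $j$th lies in scenery $i_j$, on an edge with midpoint $x_jn^h$.

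The vector $(x_j)$ converges to a uniform point of $[-K,K]^r$, independent of the walkers. In case (b), the $i_j$ are distinct with probability tending to one. Thus $(Y_n^{(i_j)})_{j\le r}$ converges, jointly with $(x_j)$, to a vector $(y_j)$ of copies of $Y$. These copies are equal in case (a) and independent in case (b). Independent copies have no common jumps, so the convergence holds in $\mathcal D([0,1],\mathbb R^r)$.

Given the large rewards and their positions, $Z_n^{a,K}(t)$ is determined by the signs of the nonzero numbers $Y_n^{(i_j)}(t)-x_j$. Cover $[0,1]$ by finitely many closed intervals $J$ with rational endpoints and length at most $\varepsilon$. For such a $J$ and $s\in\{-1,1\}^r$, put
$$g_n=\sup_{t\in J}\min_js_j\big(Y_n^{(i_j)}(t)-x_j\big).$$
Define $g_{n,m}$ in the same way with $J\cap Q_m$ in place of $J$. If $d_m(Z_n^{a,K})>\varepsilon$, then some sign pattern occurs on some $J$ but not on $J\cap Q_m$. For this $J$ and $s$ we have $g_n>0>g_{n,m}$.

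Let $g$ and $g^{(m)}$ be the corresponding quantities for the limit. Then $(g_n,g_{n,m})\Rightarrow(g,g^{(m)})$, and $g^{(m)}\uparrow g$ by right continuity. Therefore
$$\lim_m\limsup_n\mathbf P(g_n>0>g_{n,m})\le\lim_m\mathbf P(g\ge0\ge g^{(m)})=\mathbf P(g=0).$$
Replacing $x$ by $x+\lambda s$ replaces $g$ by $g-\lambda$. So, given the paths, $\{x:g=0\}$ meets each line parallel to $s$ exactly once and has Lebesgue measure zero. Hence $\mathbf P(g=0)=0$, and (3.1) follows.

### Tightness in (b) for $\alpha=2$

**Lemma 3.4.** *If $\alpha=2$, then* (T$_1$) *and* (R) *together are equivalent to*
$$x\,\mathbf P(\|A_n\|^2>x)\to0\quad\text{as }x,n\to\infty.\tag{3.8}$$

*Proof.* Put $u=xn^h$ and condition on $W$. At a time when $|W|$ equals $W^*(n)$, the unscaled process is a sum of $W^*(n)$ rewards. On $\{Y_n^*>x\}$, the central limit theorem bounds from below the probability that the square of this sum exceeds $u$. So (3.8) implies (T$_1$).

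By Lévy's inequality and $u\mathbf P(\eta^2>u)\le2$, the same conditional probability is always at least
$$\tfrac14\min\{1,W^*(n)\mathbf P(\eta^2>u)\}\ge\tfrac18(Y_n^*\wedge x)\,n^h\,\mathbf P(\eta^2>u).$$
So (3.8) implies (R).

Conversely, on $\{Y_n^*\le x\}$, delete the rewards with $\eta^2>u$ and apply Doob's $L^4$ inequality. This gives
$$x\mathbf P(\|A_n\|^2>x)\le x\mathbf P(Y_n^*>x)+2\psi_n(x)+\frac Cx\mathbf E(Y_n^*\wedge x)^2+\frac Cu\mathbf E(Y_n^*\wedge x)\,\mathbf E[\eta^4;\eta^2\le u].$$
The first three terms tend to zero by (T$_1$), (3.5) and (R). For the fourth, we use
$$u^{-1}\mathbf E[\eta^4;\eta^2\le u]\le2\int_0^1vu\,\mathbf P(\eta^2>vu)\,dv.$$
By (3.5), $\mathbf E(Y_n^*\wedge x)\le\mathbf E(Y_n^*\wedge vx)+C\log(1/v)$. So the fourth term is at most
$$C\int_0^1\big[\psi_n(vx)+\log(1/v)\,vu\,\mathbf P(\eta^2>vu)\big]\,dv.$$
The integrand tends to zero for each $v$. By (R) and the bound $\psi_n(y)\le2y$, the functions $\psi_n$ are uniformly bounded for large $n$. Dominated convergence finishes the proof. ∎

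Assume (F$_1$), (T$_1$) and (R), and let $Z_i$ be the $i$th summand of $G_n$. The process $S(W(k))$ has stationary increments, and its second moment is $2\mathbf E|W(k)|\le Ck^h$. As with (3.5), condition (3.8) gives
$$\mathbf P\Big(\max_{j\le k}S(W(j))^2>z\Big)\le Ck^h/z\qquad(k\ge0,\ z>0).$$
Thus (3.2) holds with $a_l=\theta2^{-lh/2}$ for a large constant $\theta$.

For fixed $k$, the first term on the right of (3.3) is at most $c_n\mathbf P(4\|A_n\|^2>a_k^2c_n)$, which tends to zero by (3.8). The second term tends to zero as $k\to\infty$. If $Q_m$ contains the midpoints of the dyadic intervals of length $2^{-k}$, and $n\ge2^{k+1}$, then
$$d_m(G_n)\le2^{-k}+2\max_{t\in T_n}|G_n(t)-G_n(\pi_kt)|.$$
So (3.1) holds. The limit is Gaussian, with $\mathbf E(\Gamma(t)-\Gamma(s))^2=2|t-s|^h\mathbf E|Y_1|$. It is therefore a fractional Brownian motion, and Lemma 3.1 gives convergence in $\mathcal C$.

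### Tightness in (c): distant edges

Let $X_n^K(y)=X_n(\max\{-K,y\wedge K\})$. Define $L_n^K$ like $L_n$, with $X_n^K$ in place of $X_n$.

**Proposition 3.5.** *Under* (F$_\alpha$) *and* (T$_\alpha$), *as $K=2^{j_0}\to\infty$,*
$$\limsup_n\mathbf P(\|L_n-L_n^K\|>\varepsilon)\to0.$$

*Proof.* We treat the positive half-line; the negative one is handled in the same way. Write $c=c_n$ and $Y^i=Y_n^{(i)}$. The process to be bounded is $\sum_{j\ge j_0}B_j$, where
$$B_j(t)=c^{-1}\sum_i\varphi_j(Y^i(t)),\qquad\varphi_j(y)=X_n\big(\max\{2^j,y\wedge2^{j+1}\}\big)-X_n(2^j).$$
Different $\varphi_j$ use disjoint blocks of rewards.

Fix a large constant $\mu$. Put $\mu_j=c2^{-j/\alpha}$ and $\mathcal J=\{j\ge j_0:\mu_j\ge\mu\}$. By (T$_\alpha$), with probability tending to one, no walker exceeds $(c/\mu)^\alpha$. Then $B_j=0$ for $j\notin\mathcal J$, so we consider only $j\in\mathcal J$.

*Step 1: tails of increments.* For $2^l\le n$, let $\Phi_l(y)=\max_{k\le n2^{-l}}\mathbf P(|W(k)|>yn^h)$. Put $\kappa=1-2^{-h/2}$, $R=\lfloor\log_2(n2^{-l})\rfloor$ and $\omega_r=\kappa2^{-(R-r)h/2}$. Then $\sum_{r=0}^R\omega_r\le1$. Expanding $k$ in binary and using stationarity,
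$$\Phi_l(y)\le\sum_{r=0}^R\mathbf P(|W(2^r)|>\omega_ryn^h).$$
By a change of variables, the $\alpha$th power of the $r$th term has integral over $[z,\infty)$ at most $\kappa^{-1}2^{-lh}2^{-(R-r)h/2}u_\alpha(\kappa z)$. Minkowski's inequality (or subadditivity, if $\alpha<1$) gives
$$\int_z^\infty\Phi_l(y)^\alpha dy\le C2^{-lh}u_\alpha(\kappa z)\qquad(z\ge0).$$
Define the deterministic numbers
$$\rho_l=2^{-1-lh/2},\qquad f_{j,l}=2^{j/\alpha}\Phi_l(\rho_l2^{j-1}),\qquad r_j=\mu_j^{-1/2},\qquad b_j=f_{j,0}+r_j.$$
Since $\Phi_l$ is nonincreasing, comparison of sums with integrals yields
$$\sum_jf_{j,l}^\alpha\le C2^{-lh/2},\qquad\sigma:=\sum_jb_j^\alpha\le C\big(u_\alpha(\kappa K/8)+\mu^{-\alpha/2}\big).\tag{3.9}$$
We take $K$ and $\mu$ large, so that $\sigma$ is small.

*Step 2: counting walkers.* We claim that, outside an event of probability $C/\mu$,
$$c^{-1}\#\{i:|Y^i(t)-Y^i(s_I)|>\rho_l2^j\}\le C2^{-j/\alpha}(f_{j,l}+r_j)\tag{3.10}$$
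for all $j\in\mathcal J$, all cells $I$ of level $l$ with $2^l\le n$, and all $t\in I$.

Fix $j$, and let $\lambda$ be the least integer with $2^{\lambda h/(4\alpha)}\ge\mu_j$. For a cell $I$ of level $l\ge\lambda$, let $N_I$ count the walkers with $\max_{t\in I}|Y^i(t)-Y^i(s_I)|>\rho_l2^{j-1}$. By (3.5),
$$\mathbf EN_I\le C\mu_j2^{-lh/(2\alpha)}\le C2^{-lh/(4\alpha)}.$$
Fix an integer $q\ge1+4\alpha/h$. As $N_I$ is binomial, $\mathbf P(N_I\ge q)\le(\mathbf EN_I)^q$. A union bound shows that $N_I<q$ for all cells of level at least $\lambda$, outside an event of probability $C/\mu_j$. Since $q/c\le q2^{-j/\alpha}r_j$, this proves (3.10) for $l\ge\lambda$.

Now let $l<\lambda$ and $t'=\pi_\lambda t$. A walker counted in (3.10) moves more than $\rho_l2^{j-1}$ either between $t'$ and $t$, or between $s_I$ and $t'$. Fewer than $q$ walkers do the former. The number $N$ doing the latter is binomial, with mean at most $\nu=c\Phi_l(\rho_l2^{j-1})$. Since $\mathbf E2^N\le e^\nu$,
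$$\mathbf P(N>2\nu+\sqrt{\mu_j})\le2^{-\sqrt{\mu_j}}.$$
There are at most $\lambda2^\lambda$ pairs $(l,t')$, and this number is polynomial in $\mu_j$. So (3.10) fails for this $j$ with probability at most $C/\mu_j$. Summing over $j$ proves the claim.

The case $l=0$ of (3.10) reads
$$c^{-1}\#\{i:|Y^i(t)|>2^{j-1}\}\le C2^{-j/\alpha}b_j\qquad(t\in T_n).\tag{3.11}$$
From now on we condition on walkers satisfying (3.10).

*Step 3: oscillation of a block.* In block $j$, delete the rewards with $n^{-h/\alpha}|\eta|>2^{j/\alpha}/b_j$. By (2.1), the probability that any reward is deleted is at most $C\sigma$. We keep the notation $\varphi_j,B_j$ for the truncated processes.

Let $\xi_j=2^{-j/\alpha}\operatorname{osc}_{\mathbb R}\varphi_j$. By (2.1) and Doob's inequality, $\mathbf E\xi_j^2\le Cb_j^{\alpha-2}$. Likewise, the oscillation of $\varphi_j$ on an interval of length $2\rho_l2^j$ has second moment at most $C\rho_l2^{2j/\alpha}b_j^{\alpha-2}$. Here we use $\rho_ln^h\ge1/2$ to count the edges in the interval.

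Fix a cell $I$ of level $l$ and $t\in I$, and split the walkers in $B_j(t)-B_j(s_I)$ into two groups.

- A walker counted in (3.10) contributes only if it is beyond $2^j$ at time $t$ or $s_I$. By (3.10) and (3.11), these walkers contribute at most $C(r_j+f_{j,l}\wedge b_j)\xi_j$ in total.
- Any other walker contributes only if $Y^i(s_I)>2^{j-1}$. It then contributes at most $c^{-1}$ times the oscillation of $\varphi_j$ within distance $\rho_l2^j$ of $Y^i(s_I)$. The sum of these bounds does not depend on $t$. By (3.11) and Minkowski's inequality, its $L^2$ norm is at most $C\rho_l^{1/2}b_j^{\alpha/2}$.

Consequently,
$$\operatorname{osc}_IB_j\le C_1r_j\xi_j+O_{j,I},\qquad\mathbf EO_{j,I}^2\le C\big((f_{j,l}\wedge b_j)^\alpha+\rho_lb_j^\alpha\big).$$
For singleton cells we take $O_{j,I}=0$. By (3.9) and $\min(a,b)\le\sqrt{ab}$,
$$\sum_j\mathbf EO_{j,I}^2\le C\sigma^{1/2}2^{-lh/4}.\tag{3.12}$$

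*Step 4: chaining.* The term $r_j\xi_j$ does not decay with the level, so we remove it. Put $R_j=2C_1r_j\xi_j$. The maximal cells $I$ with $\operatorname{osc}_IB_j\le R_j$ partition $T_n$. On each of them, set $\tilde B_j=B_j(s_I)$. Then $\|B_j-\tilde B_j\|\le R_j$, and since $b_j\ge r_j$,
$$\mathbf E\sum_jR_j\le C\sum_jr_jb_j^{\alpha/2-1}\le C\sum_jr_j^{\alpha/2}\le C\mu^{-\alpha/4}.$$

If $\operatorname{osc}_IB_j\le R_j$, then $\tilde B_j$ is constant on $I$. Otherwise $I$ is a union of maximal cells, and $\operatorname{osc}_I\tilde B_j\le\operatorname{osc}_IB_j\le2O_{j,I}$. The processes $\tilde B_j$ are independent and vanish at $0$. They are symmetric, because reversing the signs of the rewards in a block leaves $R_j$ unchanged.

By (3.12) and (3.4), $\|\sum_j\tilde B_j\|$ is small in probability when $\sigma$ is small, uniformly in $n$. Letting $n\to\infty$, and then $K,\mu\to\infty$, completes the proof. ∎

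### Tightness in (c): nearby edges

By Proposition 3.5, it remains to show that $L_n^K$ is asymptotically equicontinuous for fixed $K$. Let $J$ range over the closed dyadic intervals of length $2^{-l}$ in $[0,1]$.

Suppose first that $Y_1$ has no atom outside the origin. Then, for every $\rho>0$,
$$\lim_{l\to\infty}\limsup_{n\to\infty}\max_J\sup_{\rho\le|x|\le K}\mathbf P\big(x\in\operatorname{conv}Y_n(J)\big)=0.\tag{3.13}$$
Otherwise there are $n_k\to\infty$, intervals $J_k$ shrinking to a point $t$, and $x_k\to x\ne0$, along which the probability stays above some $\delta>0$. As $Y$ is a.s. continuous at $t$, we have $\sup_{s\in J_k}|Y_{n_k}(s)-Y_{n_k}(t)|\to0$ in probability. The portmanteau theorem gives $\mathbf P(Y_t=x)\ge\delta$. This is impossible, since $Y_t$ has the law of $t^hY_1$.

On each half-line, $X_n$ converges in $J_1$ to a Lévy motion [17, Section 4.5]. So for $\varepsilon>0$ there are constants $b,r,\rho$ such that, for large $n$, the following holds with probability at least $1-\varepsilon$. We have $|X_n^K|\le b$, and there are at most $r$ points $x$ with $\rho\le|x|\le K$ such that $X_n^K$ oscillates by at most $\varepsilon$ on every interval avoiding them. On this event,
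$$\operatorname{osc}_JL_n^K\le\varepsilon+2b\sum_xc_n^{-1}\#\{i:x\in\operatorname{conv}Y_n^{(i)}(J)\}.$$
Given the scenery, each of these proportions has variance at most $1/c_n$, and its mean is controlled by (3.13). Letting $n\to\infty$ and then $l\to\infty$ proves equicontinuity.

If $\alpha=2$, no assumption on atoms is needed. By Donsker's theorem, we may choose $\rho$ so that $w(X_n^K,\rho)\le\varepsilon$ with probability at least $1-\varepsilon$. We then count the walkers with $\operatorname{osc}_JY_n^{(i)}\ge\rho$ instead. The same compactness argument shows that their proportion is small for every $J$.

The absence of nonzero atoms for $h\ne1$ is due to O'Brien and Vervaat [13]; we include a short proof. Suppose $\mathbf P(Y_1=v)=p>0$ with $v\ne0$. The events $E_t=\{Y_t=vt^h\}$ all have probability $p$, and for $s<t$,
$$\mathbf P(E_s\cap E_t)\le\mathbf P\big(Y_1=v(t^h-s^h)/(t-s)^h\big).$$
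For $h\ne1$, the quotient is a nonconstant analytic function of $s/t$. So the right side vanishes for all but countably many values of $s/t$. We can then find infinitely many a.s. disjoint events $E_t$, which is absurd.

### Necessity of the functional conditions

Functional convergence includes f.d.d. convergence, so (F$_1$) holds in (b) and (F$_\alpha$) holds in (c). In the first three arguments below we choose $c_n$ along a subsequence, put $c_n=n$ elsewhere, and work along that subsequence.

*Part* (b), *$\alpha<2$.* Suppose (UI) fails. Each $Y_n^*$ is integrable, so there are $\delta>0$ and $K_n\to\infty$ with $\mathbf E[Y_n^*;Y_n^*>K_n]\ge2\delta$ along a subsequence. Let $G_n''$ be the contribution to $G_n$ of the walkers with $Y_n^{*(i)}>K_n$, and let $G_n'=G_n-G_n''$. By the law of large numbers, we can choose $c_n\ge n$ so large that the event $E_n$ that these walkers cross at least $\delta c_nn^h$ edges in total has probability at least $3/4$.

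By (F$_1$), $\mathbf E[|Y_n(t)|;Y_n^*>K_n]\to0$. So $G_n''(t)\to0$ in probability by (3.6), and Lemma 3.2 applies. Choose $b$ with $\mathbf P(\sup_Q|\Gamma|\ge b)\le1/4$.

Given the walkers, $G_n''$ is a sum of independent symmetric processes, one for each crossed edge, with norms $(c_nn^h)^{-1/\alpha}|\eta(e)|$. By Lévy's inequality and the tail asymptotics of $\eta$, there is $p>0$ such that, on $E_n$ and for large $n$, the conditional probability of $\|G_n''\|>b+2$ is at least $p$. Since $G_n'$ and $G_n''$ are conditionally independent,
$$\liminf_n\mathbf P\Big(\|G_n''\|>b+2,\ \max_{Q_m}|G_n'|\le b\Big)\ge p\,(3/4-1/4)$$
for every $m$. This contradicts Lemma 3.2.

*Part* (b), *$\alpha=2$.* Suppose (3.8) fails. Then there are $\delta>0$ and $x_n\to\infty$ with $p_n:=\mathbf P(\|A_n\|^2>x_n)\ge\delta/x_n$ along a subsequence. By (a), $p_n\to0$. Take $c_n=\lceil1/p_n\rceil\le2x_n/\delta$, and let $G_n''$ be the contribution of the summands with $\|A_n^{(i)}\|^2>x_n$. With probability tending to $1/e$ there is exactly one such summand, and then $\|G_n''\|^2>\delta/2$.

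On the other hand, $A_n(t)\Rightarrow\Delta(t)$ and $\mathbf EA_n(t)^2=2\mathbf E|Y_n(t)|\to\mathbf E\Delta(t)^2$. So $A_n(t)^2$ is uniformly integrable, and
$$\mathbf EG_n''(t)^2=\mathbf E[A_n(t)^2;\|A_n\|^2>x_n]\to0.$$
This contradicts Lemma 3.2. By Lemma 3.4, (T$_1$) and (R) hold.

*Part* (c), *the tail condition.* Suppose (T$_\alpha$) fails. Then there are $\delta>0$ and $x_n\to\infty$ such that $p_n:=\mathbf P(Y_n^*>x_n)$ satisfies $x_np_n^\alpha\ge\delta$ along a subsequence. By (SLP), $p_n\to0$. Take $c_n=\lceil1/p_n\rceil$ and $L_n''=L_n-L_n^{x_n/2}$. By (3.6) and (3.7), $L_n''(t)\to0$ in probability for each $t$. Lemma 3.2 then gives $\|L_n''\|\to0$ in probability.

However, with probability at least $1-1/e$, some walker has $|Y_n^{(i)}(t^*)|>x_n$ at a time $t^*$ determined by the walkers. The weights of $L_n''(t^*)$ then satisfy
$$V_n\ge c_n^{-\alpha}x_n/2\ge2^{-\alpha-1}\delta.$$
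By (3.6), $L_n''(t^*)$ does not tend to zero in probability, a contradiction.

*Part* (c), *atoms.* Let $\alpha<2$, and suppose $Y_1$ has an atom $v\ne0$. Write $\Lambda=\Lambda'+\Lambda''$, where $\Lambda''$ comes from the jumps of $X$ in $[0,v]$ of absolute size greater than one. The two terms are independent and symmetric. With positive probability there is exactly one such jump, at a point $x$. Then $\Lambda''$ is a nonzero multiple of $F(\cdot,x)$, which jumps at $(x/v)^{1/h}\in(0,1)$. Both $\Lambda'+\Lambda''$ and $\Lambda'-\Lambda''$ have the law of $\Lambda$, so $\Lambda$ has no continuous version.

This completes the proof of Theorem 2.2. ∎

## 4. Applications and examples

The first corollary follows from Theorem 2.2 and Markov's inequality.

**Corollary 4.1.** *Assume* (SLP) *and $\sup_n\mathbf E(Y_n^*)^p<\infty$, and let $c_n\to\infty$. If $p>1$, then $G_n\to\Gamma$ in the graph sense. If $p>1/\alpha$ and $h\ne1$, then $L_n\to\Lambda$ in $\mathcal C$.*

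For simple random walk, both conclusions hold for every $\alpha\in(0,2]$.

Suppose instead that $W$ has i.i.d. symmetric steps in the normal domain of attraction of an S$\beta$S law, with $\beta<2$. Truncation and Doob's inequality give $\mathbf P(Y_n^*>x)\le Cx^{-\beta}$, and $Y_1$ has a density. So $G_n$ converges in the graph sense if $\beta>1$, and $L_n$ converges in $\mathcal C$ if $\alpha\beta>1$. Outside these ranges the limits are not defined.

Every nondegenerate càdlàg $h$-sssi process $Y$ arises in (SLP). Take $W(k)=\lfloor Y_k+\Theta\rfloor$, with $\Theta$ independent and uniform on $[0,1)$. The increments are stationary, because the fractional part of $Y_k+\Theta$ is uniform and independent of $Y$. Up to an error of $n^{-h}$, $Y_n$ has the law of $Y_{\lfloor n\cdot\rfloor/n}$. If $Y$ is a fractional Brownian motion, this gives convergence in $\mathcal C$ to fractional Brownian motion of any index below $1/2$, from rewards that have only two moments.

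**Corollary 4.2.** *Let $\alpha<2$, and let $Y$ be a nondegenerate càdlàg sssi process with $\mathbf E|Y_1|<\infty$. The indicator fractional stable motion $\Gamma$ is a.s. bounded on $Q$ if and only if $\mathbf E\sup_{t\le1}|Y_t|<\infty$.*

*Proof.* If the expectation is finite, the walker just constructed satisfies (UI), and Theorem 2.2(b) applies. Conversely, if $\alpha<2$ and an $\alpha$-stable process $\int f_t\,dM$ is bounded on a countable set, then $\sup_t|f_t|^\alpha$ is integrable for the control measure [15, Theorem 10.2.3]. For $\Gamma$, that integral is $\mathbf E(\sup_{t\le1}Y_t-\inf_{t\le1}Y_t)$. ∎

We finish with three examples. Let $W_0$ be a simple random walk, and let $(\xi,N)$ be an independent pair of integers with $\xi\ge0$ and $N\ge2$. Given these, let $\Theta$ be uniform modulo $N$, and put
$$W(k)=W_0(k)+\xi\big(1_{\{k\equiv\Theta\}}-1_{\{0\equiv\Theta\}}\big).$$
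The increments are stationary and the perturbation is a.s. bounded. So (SLP) holds with $h=1/2$ and Brownian $Y$.

The perturbation has $L^1$ norm at most $2\mathbf E(\xi/N)$, so (F$_1$) holds when this is finite. Let $D_n=n^{-1/2}\max_{k\le n}|W(k)-W_0(k)|$. Since $n^{-1/2}\max_{k\le n}|W_0(k)|$ is bounded in every $L^p$, conditions (UI) and (T$_1$) may be checked with $D_n$ in place of $Y_n^*$.

**Example 4.3.** Let $N=2$ and $\mathbf P(\xi>x)\ge1/\log x$ for large $x$. For odd $n$ we have $|W(n)-W_0(n)|=\xi$, so (F$_\alpha$) fails for every $\alpha$. Hence $L_n(1)$ does not converge to $\Lambda(1)$ for some $c_n\to\infty$. The linear interpolation used in [10] makes no difference at $t=1$. So the single scenery assertion of [10, Theorem 2.3] requires an additional hypothesis, and (F$_\alpha$) is the weakest possible one.

**Example 4.4.** Let $\xi=N=16^j$ with probability $2^{-j}$, for $j\ge1$. Then (F$_1$) holds. For $n=16^j$ we have $\mathbf P(D_n\ge4^j)\ge2^{-j}$, so (T$_1$) and (UI) fail. For every $\alpha$, the scheme $G_n$ converges in f.d.d. to the same limit as for simple random walk, but its graph fails to converge to that of $\Gamma$ for some $c_n\to\infty$.

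**Example 4.5.** For $j\ge1$ and $j<r\le2j$, let $(\xi,N)=(2^{r+j},4^j)$ with probability $2^{-r}/j$. Let $\xi=0$ otherwise. Then $\mathbf E(\xi/N)=1$, so (F$_1$) holds. For $n=4^j$ we have $\mathbf E[D_n;D_n>2^j]\ge1$, so (UI) fails. On the other hand,
$$\sup_{x>0}x\,\mathbf P(D_n>x)\le4\sum_{j\ge1}\frac1j\min\Big\{\frac{2^j}{\sqrt n},\frac{\sqrt n}{2^j}\Big\}\to0,$$
so (T$_1$) holds. With bounded rewards, $G_n$ therefore converges in $\mathcal C$ for every $c_n\to\infty$. With the same walker and any $\alpha<2$, graph convergence fails for some $c_n\to\infty$. Thus the two cases in Theorem 2.2(b) are genuinely different.

## References

[1] Andersen, N. T., Giné, E., Ossiander, M. and Zinn, J. (1988). The central limit theorem and the law of iterated logarithm for empirical processes under local conditions. *Probab. Theory Related Fields* **77** 271–305.

[2] Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley, New York.

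[3] Bücher, A., Segers, J. and Volgushev, S. (2014). When uniform weak convergence fails: Empirical processes for dependence functions and residuals via epi- and hypographs. *Ann. Statist.* **42** 1598–1634.

[4] Burdzy, K. (1993). Some path properties of iterated Brownian motion. In *Seminar on Stochastic Processes, 1992* 67–87. Birkhäuser, Boston.

[5] Cohen, S. and Dombry, C. (2009). Convergence of dependent walks in a random scenery to fBm-local time fractional stable motions. *J. Math. Kyoto Univ.* **49** 267–286.

[6] Cohen, S. and Samorodnitsky, G. (2006). Random rewards, fractional Brownian local times and stable self-similar processes. *Ann. Appl. Probab.* **16** 1432–1461.

[7] Dombry, C. and Guillotin-Plantard, N. (2009). Discrete approximation of a stable self-similar stationary increments process. *Bernoulli* **15** 195–222.

[8] Dombry, C. and Guillotin-Plantard, N. (2009). A functional approach for random walks in random sceneries. *Electron. J. Probab.* **14** 1495–1512.

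[9] Jung, P. (2011). Indicator fractional stable motions. *Electron. Commun. Probab.* **16** 165–173.

[10] Jung, P. and Markowsky, G. (2013). Random walks at random times: Convergence to iterated Lévy motion, fractional stable motions, and other self-similar processes. *Ann. Probab.* **41** 2682–2708.

[11] Kesten, H. and Spitzer, F. (1979). A limit theorem related to a new class of self-similar processes. *Z. Wahrsch. Verw. Gebiete* **50** 5–25.

[12] Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer, Berlin.

[13] O'Brien, G. L. and Vervaat, W. (1983). Marginal distributions of self-similar processes with stationary increments. *Z. Wahrsch. Verw. Gebiete* **64** 129–138.

[14] Ossiander, M. (1987). A central limit theorem under metric entropy with $L_2$ bracketing. *Ann. Probab.* **15** 897–919.

[15] Samorodnitsky, G. and Taqqu, M. S. (1994). *Stable Non-Gaussian Random Processes*. Chapman & Hall, New York.

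[16] Stivanello, S., Bet, G., Bianchi, A., Lenci, M. and Magnanini, E. (2021). Limit theorems for Lévy flights on a 1D Lévy random medium. *Electron. J. Probab.* **26**. arXiv:2007.03384.

[17] Whitt, W. (2002). *Stochastic-Process Limits*. Springer, New York.
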